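\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Cl}{\mathscr{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bz}{\bar\zeta}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\adj}{adj}

\title[]{H\"older continuity of the Kobayashi--Royden metric of compact hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

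\begin{document}

\begin{abstract}
Let $M$ be a compact hyperbolic complex or almost complex manifold. We prove that its Kobayashi--Royden metric is H\"older continuous, jointly in the tangent vector and in the structure, and that no exponent works for all projective surfaces. H\"older continuity also holds on the regular part of a hyperbolically embedded algebraic variety. Finally, we find the optimal modulus of continuity in Brody's stability theorem.
\end{abstract}

\maketitle

\section{Introduction}

The Kobayashi--Royden metric is defined by an extremal problem on holomorphic disks, and its regularity has been studied since Royden introduced it. On any complex manifold, it is upper semicontinuous~\cite{Ro1,Ro2}. Finer results mostly concern domains. Lempert~\cite{Le} shows that it is smooth on smooth strongly convex domains, and Nikolov, Pflug and Thomas~\cite{NPT} obtain Lipschitz estimates for invariant functions from their boundary behaviour. More on this subject can be found in~\cite{Ko2,PS}. A compact manifold offers neither a boundary nor an ambient linear structure. For general compact hyperbolic manifolds, nothing better than continuity seems to be known.

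To state the known results, fix a compact connected manifold $M$ with a Riemannian metric $g$, and let $SM$ be its unit tangent bundle. Let $J$ be a smooth almost complex structure on $M$. A \emph{$J$-disk} is a $J$-holomorphic map $u$ from the unit disk $\D$ to $M$. We write $\zeta=x+iy$ for the coordinate of $\D$ and $u'(0)=\partial_xu(0)\in TM$. Set
\[\kappa_J(v)=\inf\left\{s^{-1}~\vert~s>0,\ u'(0)=sv\text{ for some $J$-disk }u\right\},\qquad b(J)=\inf_{SM}\kappa_J.\]
The function $\kappa_J$ on $TM$ is the \emph{Kobayashi--Royden metric}, and $J$ is \emph{hyperbolic} if $b(J)>0$. For a complex space $X$, we write $\kappa_X$. The following two theorems date from the seventies.

\begin{thm}[Royden~\cite{Ro1}, Wright~\cite{Wr}]\label{thmRW} The Kobayashi--Royden metric of a compact hyperbolic complex manifold is continuous. In a holomorphic family $(M,J_t)$ of such manifolds, $\kappa_{J_t}(v)$ is continuous in $(t,v)$.
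\end{thm}

\begin{thm}[Brody~\cite{Br}]\label{thmBr} In a holomorphic family $(M,J_t)$ of compact complex manifolds, $b(J_t)$ is continuous in $t$. In particular, hyperbolicity is an open condition.
\end{thm}

Both rest on normal families and come with no rate. In the almost complex setting, upper semicontinuity is proved by Kruglikov~\cite{Kr} and by Ivashkovich and Rosay~\cite{IR}, and openness by Kruglikov and Overholt~\cite{KO}. These results are qualitative too. In this paper, we determine the moduli of continuity in Theorems~\ref{thmRW} and~\ref{thmBr}. From now on, $\J$ is a set of almost complex structures on $M$ which is bounded in $\Cl^k$ for every $k$. It may be a single structure or a compact smooth family. We denote by $\|J-J'\|$ the uniform distance on $\J$, and by $\dist$ the distance of the Sasaki metric on $TM$.

\begin{thm}\label{mainthm} The Kobayashi--Royden metric of a compact hyperbolic almost complex manifold is H\"older continuous. More precisely, there are $c,C>0$, depending only on $(M,g,\J)$, such that for all hyperbolic $J,J'\in\J$ and all $v,v'\in SM$,
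\[\left|\kappa_J(v)-\kappa_{J'}(v')\right|\leq C\left(\dist(v,v')+\|J-J'\|\right)^{\alpha},\qquad\alpha=c\min\left(1,b(J),b(J')\right)^2.\]
\end{thm}

The exponent degenerates as hyperbolicity is lost, but a logarithmic estimate survives.

\begin{thm}\label{thmlog} There is $C>0$, depending only on $(M,g,\J)$, such that for all distinct $J,J'\in\J$, hyperbolic or not,
\[\left|b(J)-b(J')\right|\leq C\left(1+\big|\log\|J-J'\|\big|\right)^{-1/2}.\]
In particular, if $J$ is hyperbolic and $\|J-J'\|\leq\exp\left(-C^2/b(J)^2\right)$, then $J'$ is hyperbolic.
\end{thm}

For algebraic varieties, we can allow both singularities and a boundary. Let $\overline X\subset\PP^m$ be an irreducible projective variety and $Z\subsetneq\overline X$ a closed algebraic subset, possibly empty. Recall that $X=\overline X\setminus Z$ is \emph{hyperbolically embedded} in $\overline X$ if and only if the Fubini--Study norm of $f'(0)$ is bounded uniformly over all holomorphic maps $f\colon\D\to X$, see~\cite[Chapter~3]{Ko2}. The complement of $2n+1$ hyperplanes in general position in $\PP^n$ is a classical example.

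\begin{thm}\label{thmalg} If $X=\overline X\setminus Z$ is hyperbolically embedded in $\overline X$, then $\kappa_X$ is locally H\"older continuous on the tangent bundle of the regular part of $X$.
\end{thm}

The form of these estimates cannot be improved, even for smooth projective surfaces.

\begin{thm}\label{thmsharp}
\begin{enumerate}
\item For every rational $\alpha\in(0,1)$, there exist a smooth surface $X$ in a product of compact hyperbolic curves and an embedded holomorphic curve $t\mapsto v_t$ of non-zero tangent vectors to $X$, such that $\kappa_X(v_t)-\kappa_X(v_0)\asymp|t|^{\alpha}$ as $t\to0$.
\item There exists a holomorphic family $(M,J_t)$ of smooth projective surfaces such that $b(J_0)=0$ and $b(J_t)\asymp\big|\log|t|\big|^{-1/2}$ as $t\to0$.
\end{enumerate}
\end{thm}

The surfaces in~(1) inherit K\"ahler metrics of negative holomorphic sectional curvature. So this curvature condition implies neither Lipschitz regularity nor a universal exponent. We do not compute the best global exponent of a given manifold.

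The proofs balance two quantities. Restricting a disk to the radius $1-\eps$ changes its derivative by a factor $1-\eps$. We show that the restricted disk can then be deformed, with prescribed first jet, by an amount which is a power of $\eps$. This kind of balance is used by Dinh, Nguy\^en and Sibony~\cite{DNS1} to prove that the leafwise Poincar\'e metric of a compact smooth lamination is H\"older continuous, and in~\cite{DNS2,Ba} for singular foliations. There, the new disk lies in a given leaf and a Beltrami equation corrects its parametrization. Here the new curve has to be constructed. We apply Newton's method with a right inverse given by H\"ormander's weighted estimates~\cite{Ho}. The weight only has to dominate the energy density of the disk, so hyperbolicity allows a weight of oscillation $O(\log1/\eps)$. On algebraic varieties, we replace this argument by Tougeron's form of the implicit function theorem~\cite{To}.

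Section~\ref{secprelim} gathers bounds on disks and linear estimates. Section~\ref{secdeform} contains the two deformation results. In Section~\ref{secproof}, we deduce Theorems~\ref{mainthm}, \ref{thmlog} and~\ref{thmalg}, and we end with the two examples which prove Theorem~\ref{thmsharp}.

\subsection*{Notations} The disk of center $0$ and radius $r$ in $\C$ is $r\D$. We write $|du|$ for the operator norm of the differential of $u$, and $\Delta=4\partial_\zeta\partial_{\bz}$. The letters $c$ and $C$ stand for positive constants that may change from line to line, and $\asymp$ means equality up to such constants. In statements about $\J$, they depend only on $(M,g,\J)$.

\section{Preliminaries}\label{secprelim}

\subsection{Size of pseudoholomorphic disks}

A map $u$ from a plane domain to $M$ is $J$-holomorphic if $\partial_xu+J(u)\partial_yu=0$. By definition, $1/b(J)$ is the supremum of $|du(0)|$ over all $J$-disks. Composing with automorphisms of $\D$, we see that if $A\geq1/b(J)$, then every $J$-disk satisfies
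\begin{equation}\label{schwarz}|du(\zeta)|\leq\frac{A}{1-|\zeta|^2}.\end{equation}
When $b(J)$ is small, we use instead a version of Brody's reparametrization~\cite{Br}.

\begin{lem}\label{lemBrody} If $R>0$ and $b(J)<1/R$, there is a $J$-holomorphic map $w\colon R\D\to M$ with $|dw|\leq1$ and $|w'(0)|=1/2$.
\end{lem}

\begin{proof} There is a $J$-disk $u$, defined near $\overline\D$, with $|du(0)|>R$. Let $\mu>R$ be the maximum of $(1-|\zeta|)|du(\zeta)|$, reached at $\zeta_0$, and let $s=(1-|\zeta_0|)/2$. Then $|du(\zeta_0)|=\mu/(2s)$ and $|du|\leq\mu/s$ on $\zeta_0+s\D$. Take $w(\zeta)=u(\zeta_0+e^{i\theta}s\zeta/\mu)$ for a suitable $\theta$.
\end{proof}

\subsection{Estimates for the Cauchy--Riemann operator}

We need two standard regularity statements. For the first, see~\cite[Appendix~B.4]{MS}. The second follows from the interior $L^p$ and Schauder estimates for $\partial_{\bz}$.

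\begin{lem}\label{lemreg}
\begin{enumerate}
\item A $J$-holomorphic map of class $\Cl^1$ is smooth. If $J\in\J$ and $u$ is a $J$-disk with $|du|\leq1$, the derivatives of $u$ of order $k$ at $0$ are bounded in terms of $k$ and $(M,g,\J)$.
\item Let $B_0$ be a field of real linear endomorphisms of $\C^n$ on $\D$ with $\|B_0\|_{\Cl^1}\leq K$. If $\xi\in L^2(\D)$ and $\eta=\partial_{\bz}\xi+B_0\xi\in\Cl^{0,1/2}(\D)$, then
\[\|\xi\|_{\Cl^{1,1/2}(\frac12\D)}\leq C(n,K)\left(\|\eta\|_{\Cl^{0,1/2}(\D)}+\|\xi\|_{L^2(\D)}\right).\]
\end{enumerate}
\end{lem}

The next lemma is H\"ormander's estimate with an additional real linear term, which is only assumed to be measurable. For a connection $\nabla$ on a complex vector bundle, set $\nabla_\zeta=\frac12(\nabla_x-i\nabla_y)$ and $\nabla_{\bz}=\frac12(\nabla_x+i\nabla_y)$.

\begin{lem}\label{lemL2} Let $E$ be a Hermitian bundle on $r\D$ with a unitary connection $\nabla$, and $B$ a bounded measurable field of real linear endomorphisms of $E$. Let $\psi$ be a bounded smooth real function such that
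\[\partial_\zeta\partial_{\bz}\psi\geq\left|[\nabla_\zeta,\nabla_{\bz}]\right|+2|B|^2+2r^{-2}.\]
Then there is a real linear operator $T$ of norm at most $r$ on $L^2(r\D,E,e^{-\psi})$ such that $(\nabla_{\bz}+B)T\eta=\eta$ weakly for every $\eta$.
\end{lem}

\begin{proof} Norms and adjoints are taken in the weighted space, with its real scalar product. The formal adjoint of $\nabla_{\bz}$ is $\nabla^*=-\nabla_\zeta+\partial_\zeta\psi$, and $[\nabla_{\bz},\nabla^*]=[\nabla_\zeta,\nabla_{\bz}]+\partial_\zeta\partial_{\bz}\psi$. For a smooth compactly supported section $\sigma$, this gives
\[\|\nabla^*\sigma\|^2=\|\nabla_{\bz}\sigma\|^2+\left\langle[\nabla_{\bz},\nabla^*]\sigma,\sigma\right\rangle\geq2\|B^*\sigma\|^2+2r^{-2}\|\sigma\|^2.\]
The left-hand side is at most $2\|(\nabla^*+B^*)\sigma\|^2+2\|B^*\sigma\|^2$. Hence $\|\sigma\|\leq r\|(\nabla^*+B^*)\sigma\|$. The linear form $(\nabla^*+B^*)\sigma\mapsto\langle\eta,\sigma\rangle$ is therefore well defined, of norm at most $r\|\eta\|$. Let $T\eta$ be the vector which represents it in the closure of its domain.
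\end{proof}

\section{Quantitative study of the deformations of a disk}\label{secdeform}

\subsection{Disks in an almost complex manifold}

The following proposition measures how far a disk can be deformed, in terms of a potential of its energy density.

\begin{prop}\label{propdeform} There is $C_0\geq1$, depending only on $(M,g,\J)$, with the following property. Let $J\in\J$, $\rho\geq2$, and let $u\colon(\rho+2)\D\to M$ be $J$-holomorphic. Suppose that, for a smooth function $\varphi$ on $(\rho+2)\D$ and a number $G$,
\[|du|\leq1,\qquad|du|^2\leq\Delta\varphi,\qquad0\leq\varphi\leq G.\]
If $J'\in\J$ and $v\in TM$ satisfy
\[\delta:=\dist(v,u'(0))+\|J-J'\|\leq\left(\rho e^G\right)^{-C_0},\]
then there is a $J'$-holomorphic map $\tilde u\colon\rho\D\to M$ with $\tilde u'(0)=v$.
\end{prop}

Put $N=\rho e^G$ and $\Omega=(\rho+1)\D$. In this subsection, the constants do not depend on $u$, $\rho$ or $G$. Since $N\geq2$, each of them is bounded by a fixed power of $N$.

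Let $g_J=\frac12\left(g+g(J\cdot,J\cdot)\right)$, with Levi-Civita connection $\nabla^0$. The connection $\nabla=\nabla^0-\frac12J(\nabla^0J)$ preserves $g_J$ and $J$, and its coefficients are bounded in every $\Cl^k$. Thus $E=u^*TM$ is a Hermitian bundle with a unitary connection, where $i$ acts as $J$. By Lemma~\ref{lemreg}(1), the derivatives of $u$ of each order are uniformly bounded on $\Omega$.

For $a\in\rho\overline\D$, radial parallel transport from $a$ gives a unitary frame of $E$ on $a+\D$. The connection matrices in these frames, and the transition matrices between them, are uniformly bounded in every $\Cl^k$. For $k=0,1$, let $\E^k$ be the Banach space of sections of $E$ of class $\Cl^{k,1/2}$ on $\rho\overline\D$. Its norm $\|\cdot\|_k$ is the supremum over $a$ of the $\Cl^{k,1/2}$ norms on $\rho\overline\D\cap(a+\frac12\D)$, computed in these frames.

We look for $\tilde u$ in the form $\exp_u\xi$, where $\exp$ is the exponential map of $g$ and $\xi\in\E^1$ is small. Splitting the differential of $\exp\colon TM\to M$ into its vertical and horizontal parts for $\nabla$, we can write
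\begin{equation}\label{dexp}\partial_x(\exp_u\xi)=\Pi(\xi)\left(\nabla_x\xi+S(\xi)\partial_xu\right),\end{equation}
and likewise for $y$. Here, for a small vector $\xi\in T_pM$, the map $\Pi(\xi)=d_\xi\exp_p$ is invertible and $S(\xi)$ is an endomorphism of $T_pM$. Both are smooth in $(p,\xi)$ with uniform bounds, and $\Pi(0)=S(0)=\id$. Let $I_{J'}(\xi)=\Pi(\xi)^{-1}J'(\exp_p\xi)\Pi(\xi)$. Then $\exp_u\xi$ is $J'$-holomorphic if and only if
\[F_{J'}(\xi):=\tfrac12\left(\nabla_x\xi+S(\xi)\partial_xu+I_{J'}(\xi)\left(\nabla_y\xi+S(\xi)\partial_yu\right)\right)=0.\]
We have $F_J(0)=0$. The differential of $F_J$ at $0$ is $D=\nabla_{\bz}+B$, where
\[2B\xi=(d_0S\cdot\xi)\partial_xu+J(d_0S\cdot\xi)\partial_yu+(d_0I_J\cdot\xi)\partial_yu.\]
Since the curvature of $E$ is pulled back from $M$, it follows that
\begin{equation}\label{curv}\left|[\nabla_\zeta,\nabla_{\bz}]\right|+2|B|^2\leq C|du|^2\leq C_1\,\partial_\zeta\partial_{\bz}\varphi.\end{equation}

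In our frames, $F_{J'}(\xi)=a_0(\zeta,\xi)+a_1(\zeta,\xi)\partial_x\xi+a_2(\zeta,\xi)\partial_y\xi$, and the $a_j$ are uniformly bounded in every $\Cl^k$. Replacing $J'$ by $J$ changes them by $O(\|J-J'\|_{\Cl^2})$ in $\Cl^2$ norm. As $\J$ is bounded in $\Cl^4$, interpolation gives $\|J-J'\|_{\Cl^2}\leq C\delta^{1/2}$. Therefore $F_{J'}$ is a $\Cl^1$ map from a ball of fixed radius in $\E^1$ to $\E^0$, and on this ball
\begin{equation}\label{nonlin}\|F_{J'}(0)\|_0\leq C\delta^{1/2},\qquad\|d_\xi F_{J'}-D\|\leq C\left(\|\xi\|_1+\delta^{1/2}\right).\end{equation}

Let $E_0$ be the fiber of $E$ at $0$, and set $j\xi=(\xi(0),\nabla_x\xi(0))\in E_0^2$.

\begin{lem}\label{leminverse} The operator $(D,j)\colon\E^1\to\E^0\times E_0^2$ has a real linear right inverse $Q$ of norm at most $N^C$.
\end{lem}

\begin{proof} By~\eqref{curv}, Lemma~\ref{lemL2} applies on $\Omega$ with $\psi=C_1\varphi+2|\zeta|^2/(\rho+1)^2$. Since $0\leq\psi\leq C_1G+2$, it gives a solution operator for $D$ of norm at most $N^C$ on the unweighted space $L^2(\Omega,E)$. The same holds for $\widetilde D=\nabla_{\bz}+\widetilde B$, where $\widetilde B\xi=\zeta^{-2}B(\zeta^2\xi)$, because $|\widetilde B|=|B|$ almost everywhere.

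Let $\eta\in\E^0$. Extend it to $\Omega$ by parallel transport along the outward radii starting from $\partial(\rho\D)$. The extension has $\Cl^{0,1/2}$ norm at most $C\|\eta\|_0$ in each of our frames, and $L^2$ norm at most $C\rho\|\eta\|_0$. Apply the solution operator, and then Lemma~\ref{lemreg}(2) on each disk $a+\D$. We get $\xi_\eta\in\E^1$, linear in $\eta$, with $D\xi_\eta=\eta$ and $\|\xi_\eta\|_1\leq N^C\|\eta\|_0$.

Next, given $(p,q)\in E_0^2$, we construct $\sigma_{(p,q)}\in\ker D$ with jet $(p,q)$. In the frame centered at $0$, the connection matrix vanishes at $0$, and $D=\partial_{\bz}+B_0$ with $B_0$ real linear and bounded in $\Cl^2$. The section
\[\sigma_1=p+\zeta\left(q+B_0(0)p\right)-\bz B_0(0)p\]
satisfies $j\sigma_1=(p,q)$ and $D\sigma_1(0)=0$. Write $D\sigma_1=\zeta\beta+\bz\gamma+O(|\zeta|^2)$ and set
\[\sigma_2=\chi\cdot\left(\sigma_1-\zeta\bz\beta-\tfrac12\bz^2\gamma\right),\]
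where $\chi$ is a fixed cut-off function supported in $\D$ and equal to $1$ near $0$. Then $j\sigma_2=(p,q)$ and $|D\sigma_2|\leq C(|p|+|q|)|\zeta|^2$. So $\zeta^{-2}D\sigma_2$ is bounded and supported in $\D$. Let $\tau$ be the solution of $\widetilde D\tau=\zeta^{-2}D\sigma_2$ given by the solution operator, and put $\sigma_{(p,q)}=\sigma_2-\zeta^2\tau$.

Since $D(\zeta^2\tau)=\zeta^2\widetilde D\tau$, we have $D\sigma_{(p,q)}=0$ on $\Omega$. By Lemma~\ref{lemreg}(2), $\|\sigma_{(p,q)}\|_1\leq N^C(|p|+|q|)$. In particular, $\zeta^2\tau$ is of class $\Cl^1$ near $0$. If its value or its differential at $0$ were non-zero, we would have $|\tau|\geq c/|\zeta|$ on a sector with vertex $0$, which contradicts $\tau\in L^2$. Hence $j\sigma_{(p,q)}=(p,q)$. Every step is linear in $(p,q)$, and we can take
\[Q(\eta,p,q)=\xi_\eta+\sigma_{(p,q)-j\xi_\eta}.\qedhere\]
\end{proof}

\begin{proof}[End of proof of Proposition~\ref{propdeform}] If $C_0$ is large, then $\delta$ is small, and the base point of $v$ is $\exp_{u(0)}p$ for a unique small $p\in E_0$. Put $q=\Pi(p)^{-1}v-S(p)u'(0)$. Since $|u'(0)|\leq1$, we have $|p|+|q|\leq C\delta$. By~\eqref{dexp}, it suffices to find a zero of
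\[\Phi(\xi)=\left(F_{J'}(\xi),\,j\xi-(p,q)\right).\]
Let $L=N^C\geq1$ be the bound for $\|Q\|$, and consider $\mathscr{T}(\omega)=\omega-\Phi(Q\omega)$ for $\omega\in\E^0\times E_0^2$. As $(D,j)Q=\id$, the estimates~\eqref{nonlin} give a constant $C_2$ such that
\[\|\mathscr{T}(0)\|\leq C_2\delta^{1/2},\qquad\|d_\omega\mathscr{T}\|\leq C_2L\left(L\|\omega\|+\delta^{1/2}\right),\]
as long as $L\|\omega\|$ is small. Suppose that $L^2\delta^{1/2}$ is less than a sufficiently small constant, which is the case if $C_0$ is large. Then $\mathscr{T}$ is defined and $\frac12$-Lipschitz on the closed ball of radius $2C_2\delta^{1/2}$, and maps this ball to itself. Its fixed point $\omega$ satisfies $\Phi(Q\omega)=0$. The map $\tilde u=\exp_uQ\omega$ is smooth by Lemma~\ref{lemreg}(1), and has the required properties.
\end{proof}

\subsection{Disks in an algebraic variety}

Let $X=\overline X\setminus Z\subset\PP^m$ be as in the introduction, of dimension $n$. No hyperbolicity is assumed here, and the disks may pass through singular points of $X$.

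\begin{prop}\label{propalg} Let $x_0$ be a regular point of $X$. There exist a chart $z\colon U\to\C^n$ of $X$ around $x_0$, a neighbourhood $U'\Subset U$ of $x_0$, a constant $c>0$ and an integer $e\geq0$ with the following property. Let $f\colon\D\to X$ be holomorphic with $f(0)\in U'$, and let $\hat f\colon\D\to\C^{m+1}\setminus\{0\}$ be a holomorphic lift of $f$ with $|\hat f|\leq1$. If $\beta_0,\beta_1\in\C^n$ satisfy $|\beta_0|+|\beta_1|\leq c|\hat f(0)|^{2e}$, then there is a holomorphic map $\tilde f\colon\D\to X$ with $\tilde f(0)\in U$ and
\[z\circ\tilde f=z\circ f+\beta_0+\beta_1\zeta+O(\zeta^2).\]
\end{prop}

\begin{proof} Let $\widehat X$ and $\widehat Z$ be the affine cones over $\overline X$ and $Z$, both containing $0$. Choose linear coordinates $p=(p_0,p',p'')\in\C\times\C^n\times\C^{m-n}$ such that $o=(1,0,0)$ lies above $x_0$ and $T_o\widehat X=\{p''=0\}$. Then $z=p'/p_0$ is a chart of $X$ on a neighbourhood $U$ of $x_0$. There are homogeneous polynomials $P=(P_1,\dots,P_{m-n})$, vanishing on $\widehat X$, such that $V=\det(\partial P/\partial p'')$ does not vanish at $o$. If $m=n$, we set $V=1$. The set $\{P=0\}$ is smooth of dimension $n+1$ at $o$, so it equals $\widehat X\cup\widehat Y$ for an algebraic cone $\widehat Y\not\ni o$. Fix a homogeneous polynomial $H$, divisible by $p_0$, which vanishes on $\widehat Y\cup\widehat Z$ but not at $o$.

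By Taylor's formula,
\[P(p_0,p'+V^2\tau,p''+Vw)=P(p)+V\frac{\partial P}{\partial p''}w+V^2\widetilde P(p,\tau,w),\]
where $\widetilde P$ is polynomial, and $\widetilde P$ and $\partial\widetilde P/\partial w$ vanish for $\tau=w=0$. Denote by $\adj$ the adjugate of a matrix. For $|p|<2$ and $\tau$ in a fixed small ball, the equation
\[w+\adj\left(\frac{\partial P}{\partial p''}\right)\widetilde P(p,\tau,w)=0\]
has a holomorphic solution $w(p,\tau)=O(|\tau|)$, by the contraction principle. For $t\in\C^n$ with $|t|<\eps_0$ and $\eps_0$ small, define
\[\Psi(p,t)=\left(p_0,\ p'+V(p)^2H(p)t,\ p''+V(p)\,w(p,H(p)t)\right).\]
Multiplying the equation for $w$ by $V\,\partial P/\partial p''$, we see that $P(\Psi(p,t))=P(p)$. Moreover, for $|p|\leq1$,
\begin{equation}\label{move}|\Psi(p,t)-p|\leq C|t||H(p)|\leq C|t|\dist(p,\widehat Y\cup\widehat Z)\leq C|t||p|,\end{equation}
where the distance is the Euclidean one. Let $p\in\widehat X\setminus\widehat Z$ with $|p|\leq1$. If $p\in\widehat Y$, then $\Psi(p,t)=p$. Otherwise, \eqref{move} shows that $\Psi(p,t)\notin\widehat Y\cup\widehat Z$, provided that $\eps_0$ is small. In both cases, $\Psi(p,t)\in\widehat X\setminus\widehat Z$.

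Consequently, for $|t_0|+|t_1|<\eps_0$, the formula $\tilde f(\zeta)=[\Psi(\hat f(\zeta),t_0+t_1\zeta)]$ defines a holomorphic disk in $X$. Let $e$ be the degree of the homogeneous polynomial $\Theta=V^2H/p_0$, and choose $U'\Subset U$ such that $\Theta$ has no zero on $\overline{U'}$. By~\eqref{move}, $\tilde f(0)\in U$ if $\eps_0$ is small. With $\theta=\Theta\circ\hat f$, we have near $0$
\[z\circ\tilde f=z\circ f+\theta\cdot(t_0+t_1\zeta).\]
Now $|\theta(0)|\geq c|\hat f(0)|^e$ by homogeneity, and $|\theta'(0)|\leq C$ by Cauchy's inequality. We take $t_0=\beta_0/\theta(0)$ and $t_1=(\beta_1-\theta'(0)t_0)/\theta(0)$. Then $|t_0|+|t_1|\leq C|\hat f(0)|^{-2e}(|\beta_0|+|\beta_1|)$, which is less than $\eps_0$ if the constant $c$ in the statement is small.
\end{proof}

\section{Proof of the main theorems}\label{secproof}

\subsection{The H\"older estimates}

Apply Proposition~\ref{propdeform} to a constant map, with $\rho=2$, $\varphi=0$ and $J'=J$. This gives
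\begin{equation}\label{upper}\kappa_J\leq K:=2^{C_0}\quad\text{on }SM,\qquad J\in\J.\end{equation}

\begin{lem}\label{lemonesided} Let $J,J'\in\J$ with $J$ hyperbolic, let $A\geq\max(1,1/b(J))$ and $\alpha=1/(3C_0A^2)$. Let $v,v'\in SM$ and $\delta=\dist(v,v')+\|J-J'\|$. If $\delta^\alpha\leq1/4$, then
\[\kappa_{J'}(v')\leq(1+4\delta^\alpha)\,\kappa_J(v).\]
\end{lem}

\begin{proof} We may suppose that $\delta>0$. Set $\eps=\delta^\alpha$, $\Lambda=2A/\eps$ and $\rho=(1-2\eps)\Lambda$. Then $\rho\geq4$ and $\rho+2\leq(1-\eps)\Lambda$. Let $u$ be a $J$-disk with $u'(0)=sv$, $s>0$. On $(\rho+2)\D$, define
\[w(\zeta)=u(\zeta/\Lambda),\qquad\varphi(\zeta)=-\frac{A^2}{4}\log\left(1-|\zeta/\Lambda|^2\right).\]
By~\eqref{schwarz}, we have $s\leq A$ and
\[|dw|^2\leq\frac{A^2}{\Lambda^2\left(1-|\zeta/\Lambda|^2\right)^2}=\Delta\varphi\leq\frac14,\qquad0\leq\varphi\leq G:=\frac{A^2}{4}\log\frac1\eps.\]
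Since $2A\leq4^{A^2}\leq\eps^{-A^2}$, we get $\rho e^G\leq2A\eps^{-1-A^2/4}\leq\eps^{-3A^2}$. Hence $\delta=\eps^{3C_0A^2}\leq(\rho e^G)^{-C_0}$.

Multiplication by $s/\Lambda\leq1$ does not increase the Sasaki distance. So Proposition~\ref{propdeform} gives a $J'$-holomorphic map $\tilde w\colon\rho\D\to M$ with $\tilde w'(0)=(s/\Lambda)v'$. The $J'$-disk $\zeta\mapsto\tilde w(\rho\zeta)$ has derivative $(1-2\eps)sv'$ at $0$. Letting $u$ vary, we obtain $\kappa_{J'}(v')\leq(1-2\eps)^{-1}\kappa_J(v)\leq(1+4\eps)\kappa_J(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}] Take $A=1/\min(1,b(J),b(J'))$. If $\delta^\alpha\leq1/4$, Lemma~\ref{lemonesided} and~\eqref{upper} give $\kappa_{J'}(v')-\kappa_J(v)\leq4K\delta^\alpha$. If $\delta^\alpha>1/4$, this inequality follows from~\eqref{upper} alone. We conclude by exchanging $(J,v)$ and $(J',v')$.
\end{proof}

\begin{cor} A bijection between compact hyperbolic complex manifolds which preserves the Kobayashi distance is a diffeomorphism of class $\Cl^{1,\alpha}$ for some $\alpha>0$.
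\end{cor}

\begin{proof} Let $\hat\kappa$ be the largest fiberwise norm bounded by $\kappa$. By~\cite{Ko1}, its length distance is the Kobayashi distance. In a chart, Theorem~\ref{mainthm} gives $\kappa(a',\xi)\leq(1+C|a-a'|^\alpha)\kappa(a,\xi)$ for all $\xi$, and this inequality passes to $\hat\kappa$. So $\hat\kappa$ is a Finsler metric of class $\Cl^{0,\alpha}$. By a theorem of Matveev and Troyanov~\cite{MT}, a distance preserving bijection between manifolds with such Finsler metrics is a $\Cl^{1,\alpha}$ diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmalg}] Normalize the Fubini--Study metric by $\Delta\log|\hat f|=2|f'|^2$, for any holomorphic lift $\hat f$ of a disk $f$. As in~\eqref{schwarz}, there is $A$ such that $|f'(\zeta)|\leq A/(1-|\zeta|^2)$ for every disk in $X$.

For $r=1-\eps\in(0,1)$, let $f_r(\zeta)=f(r\zeta)$. Multiplying a lift of $f_r$ by a zero-free holomorphic function, we find a lift $\hat f_r$ of norm $1$ on $\partial\D$. Then $|\hat f_r|\leq1$ on $\D$. The function $\log|\hat f_r|+\frac{A^2}{2}\log(1-r^2|\zeta|^2)$ is superharmonic, so
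\begin{equation}\label{lift}|\hat f_r(0)|\geq(1-r^2)^{A^2/2}\geq\eps^{A^2/2}.\end{equation}

Fix a regular point, and work in the chart of Proposition~\ref{propalg}. Let $v=(a,\xi)$ and $v'=(a',\xi')$ be based in $U'$, with $|\xi|=|\xi'|=1$. Suppose that $\delta=|a-a'|+|\xi-\xi'|$ is positive and small. Put $\alpha=1/(eA^2+1)$ and $\eps=\delta^\alpha$. If $f'(0)=sv$, then $s\leq C$. So $\beta_0=a'-a$ and $\beta_1=rs(\xi'-\xi)$ satisfy, by~\eqref{lift},
\[|\beta_0|+|\beta_1|\leq C\delta=C\eps\cdot\eps^{eA^2}\leq C\eps\,|\hat f_r(0)|^{2e}.\]
For $\delta$ small, independently of $f$, Proposition~\ref{propalg} deforms $f_r$ into a disk with derivative $rsv'$ at $0$. Therefore $\kappa_X(v')\leq(1-\delta^\alpha)^{-1}\kappa_X(v)$. Affine disks in the chart show that $\kappa_X$ is bounded on these unit vectors. Symmetry and homogeneity finish the proof.
\end{proof}

\subsection{The logarithmic estimate}

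\begin{proof}[Proof of Theorem~\ref{thmlog}] Let $\delta=\|J-J'\|$. By~\eqref{upper} and since $\J$ is bounded, we may suppose that $\delta=\exp(-6C_0R^2)$ with $R\geq4$. By symmetry, it is enough to show that $b(J')-b(J)\leq4K/R$.

Suppose first that $b(J)<1/R$, and let $w$ be given by Lemma~\ref{lemBrody}. Take $\rho=R-2$, $\varphi=|\zeta|^2/4$ and $G=R^2/4$. Then $\rho e^G\leq e^{R^2}$, so Proposition~\ref{propdeform} applies with $v=w'(0)$. After rescaling, we get a $J'$-disk whose derivative at $0$ has norm $(R-2)/2\geq R/4$. Thus $b(J')\leq4/R$.

Suppose now that $b(J)\geq1/R$, and take $A=\max(1,1/b(J))\leq R$ in Lemma~\ref{lemonesided}. Then $\delta^\alpha=\exp(-2R^2/A^2)\leq\min(1/4,A/R)$, and $b(J)\leq K/A$. Applying the lemma with $v'=v$ and taking the infimum over $v$, we obtain $b(J')-b(J)\leq4\delta^\alpha b(J)\leq4K/R$.
\end{proof}

\subsection{Optimality}

The two examples below prove the two parts of Theorem~\ref{thmsharp}. The local model of the first is the ellipsoid $\{|z|^2+|w|^{\alpha}<1\}$, whose Kobayashi metric is computed by Pflug and Zwonek~\cite{PZ}. We need to prevent the disks which leave this model from doing much better than those which stay in it.

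\begin{exmp} Let $\alpha\in(0,1)$ be rational. Choose a compact hyperbolic curve $\Gamma$ and a very ample line bundle $L$ on it with $\deg L=\alpha^{-1}\deg K_\Gamma$. This is possible when $\deg K_\Gamma$ is large and divisible enough. Let $\pi\colon Y\to\Gamma$ be the $\PP^1$-bundle which compactifies the total space of $L^{-1}$, and $\Gamma_0$ its zero section. A basis $s_1,\dots,s_m$ of $H^0(\Gamma,L)$, viewed as functions on $L^{-1}$, defines a morphism $q=[1:s_1:\dots:s_m]\colon Y\to\PP^m$ onto the cone over $\Gamma$. It contracts $\Gamma_0$ to the vertex and embeds $Y\setminus\Gamma_0$. Moreover, $(\pi,q)$ embeds $Y$ in $\Gamma\times\PP^m$.

Endow $L^{-1}$ with a Hermitian metric whose curvature is $\alpha^{-1}$ times that of the Poincar\'e metric on $T\Gamma$. Over the universal covering $\D\to\Gamma$, a suitable trivialization identifies $Y$ with $\D\times\PP^1$ and gives
\[\|(z,w)\|=|w|\left(1-|z|^2\right)^{-1/\alpha}.\]
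Let $Y_r\subset Y$ be the open set where this norm is less than $r$. On the compact set $Y\setminus Y_1$, the map $q$ is an immersion. So there is $c_0>0$ such that
\begin{equation}\label{immersion}|dq(\xi)|\geq c_0\,\kappa_\Gamma(d\pi(\xi))\quad\text{for all vectors $\xi$ based in }Y\setminus Y_1.\end{equation}

We now build a covering of $\PP^m$ in which all disks are small. Take a non-constant map $a\colon\Sigma_0\to\T$ from a compact hyperbolic curve to an elliptic curve. For $l\geq1$, let $\Sigma$ be a component of $\{(p,\tau)\in\Sigma_0\times\T~\vert~a(p)=l\tau\}$. It is an unramified covering of $\Sigma_0$, and the $\T$-component of any disk in $\Sigma$ has derivative $O(1/l)$ at $0$. Let $W=\Sigma^m$, and let $\varpi\colon W\to\PP^m$ be the composition of $W\to\T^m$ with a fixed finite morphism $\T^m\to\PP^m$. For $l$ large, every disk $f$ in $W$ satisfies $|(\varpi\circ f)'(0)|\leq c_0/4$. Compose $\varpi$ with a general automorphism of $\PP^m$ close to the identity. We then have
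\begin{equation}\label{small}|(\varpi\circ f)'(0)|<c_0/2\quad\text{for every disk $f$ in }W,\end{equation}
and the vertex $q(\Gamma_0)$ is a regular value of $\varpi$. By Kleiman's transversality theorem~\cite{Kl}, the fiber product $Y\times_{\PP^m}W$ is smooth of pure dimension $2$.

A local section of $\varpi$ near the vertex identifies $Y_{r_0}$, for some $r_0\in(0,1)$, with an open subset of the fiber product. Let $X$ be the component containing it. Since $(\pi,q)$ is an embedding, $X$ embeds in $\Gamma\times\Sigma^m$. For $|t|<r_0$, let $v_t$ be the vector $\partial/\partial z$ at the point $(0,t)$ of $Y_{r_0}\subset X$. We claim that
\begin{equation}\label{exact}1-\left(|t|/r_0\right)^{\alpha}\leq\kappa_X(v_t)^{-2}\leq1-|t|^{\alpha}/6,\end{equation}
which proves Theorem~\ref{thmsharp}(1). The first inequality comes from the disk $\zeta\mapsto(r\zeta,t)$ with $r^2=1-(|t|/r_0)^\alpha$, which stays in $Y_{r_0}$.

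For the second, consider a disk in $X$ with derivative $sv_t$ at $0$, $s>0$. Its projection to $Y$ lifts to a map $(h,w)\colon\D\to\D\times\PP^1$ with $h(0)=0$, $h'(0)=s$ and $w(0)=t$. Write $h(\zeta)=\zeta k(\zeta)$, so that $|k|\leq1$ and $k(0)=s$. Set $\nu=(1-|k|^2)/(1-|\zeta|^2)$. We have $|k|\geq1-\nu$, and $|k'|\leq\nu$ by the Schwarz--Pick lemma. Hence
\begin{equation}\label{pick}|h'|\geq1-2\nu,\qquad1-|h|^2\leq(1-|\zeta|^2)+(1-|k|^2)=(1+\nu)(1-|\zeta|^2).\end{equation}
Let $O=\{|w|^\alpha<1-|h|^2\}\subset\D$ be the preimage of $Y_1$. It contains $0$. On $\D\setminus O$, the inequalities~\eqref{immersion} and~\eqref{small} give
\[\frac{(1-|\zeta|^2)|h'|}{1-|h|^2}<\frac12.\]
By~\eqref{pick}, this forces $\nu>1/5$, and therefore $1-|h|^2\leq6(1-|k|^2)$ on $\D\setminus O$.

Consider the function $|w|^\alpha-6(1-|k|^2)$, which is subharmonic on $O$. By what precedes, its upper limits at points of $\partial O\cap\D$ are non-positive. By~\eqref{pick}, it is at most $1-|\zeta|^2$ on $O$, so the same holds at points of $\partial O\cap\partial\D$. The maximum principle gives $|t|^\alpha\leq6(1-s^2)$ at the origin. This proves~\eqref{exact}.
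\end{exmp}

\begin{exmp} Let $\T$ be an elliptic curve, embedded as a cubic in $\PP^2$ by sections $s_0,s_1,s_2$ such that $s_1$ and $s_2$ have no common zero. Let $W$ be a product of two compact hyperbolic curves, and $\sigma_0,\sigma_1,\sigma_2$ general sections of a very ample line bundle on $W$. These three sections have no common zero. Define
\[X_t=\left\{ts_0\sigma_0+s_1\sigma_1+s_2\sigma_2=0\right\}\subset\T\times W.\]
As $\sigma_1$ and $\sigma_2$ vary, $X_0$ moves in a base point free system of ample divisors. So it is smooth and connected. By Ehresmann's theorem, for $|t|\leq t_0$ with $t_0<1/2$ small, we can write $X_t=(M,J_t)$ with $J_t$ smooth in $t$. The metrics induced by $\T\times W$ are uniformly equivalent to a fixed metric $g$ on $M$.

The surface $X_0$ contains $\T\times\{p\}$ for each common zero $p$ of $\sigma_1$ and $\sigma_2$. Hence $b(J_0)=0$. Since $\|J_t-J_0\|\leq C|t|$, Theorem~\ref{thmlog} gives $b(J_t)\leq C\big|\log|t|\big|^{-1/2}$.

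For the opposite inequality, let $t\neq0$ and let $(h,f)$ be a disk in $X_t$. Lift $h$ to the universal covering $\C$ of $\T$. Since $W$ is compact and hyperbolic, its disks are equicontinuous and $|f'(0)|\leq C$. Choose $j_0$ such that $|\sigma_{j_0}(f(0))|$ is maximal. There is $r_0>0$, independent of the disk and of $t$, such that the functions $a_j=(\sigma_j/\sigma_{j_0})\circ f$ are holomorphic and bounded by $2$ on $r_0\D$. By Bloch's theorem, $h$ maps a subdomain of $r_0\D$ biholomorphically onto a Euclidean disk $z_0+R\D$ with $R\geq c|h'(0)|$. We view the $a_j$ as functions on this disk. Our goal is to bound $R$, so we may suppose that it is large.

Fix a point $\tau\in\T$ with homogeneous coordinates $(\tau_0,\tau_1,\tau_2)$. The function
\[\ell_\tau=t\tau_0a_0+\tau_1a_1+\tau_2a_2\]
is bounded by $C$ on $z_0+R\D$. By the equation of $X_t$, it vanishes at every point above $\tau$. At least $cR^2$ of these points lie in $z_0+\frac R2\D$. Dividing by the corresponding Blaschke product, we get $|\ell_\tau(z_0)|\leq C2^{-cR^2}$. Apply this to three fixed non-collinear points of the cubic. It follows that
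\[|ta_0(z_0)|+|a_1(z_0)|+|a_2(z_0)|\leq C2^{-cR^2}.\]
Since $a_{j_0}\equiv1$, we obtain $|t|\leq C2^{-cR^2}$. Therefore $|h'(0)|\leq C\big|\log|t|\big|^{1/2}$, and $b(J_t)\geq c\big|\log|t|\big|^{-1/2}$. This proves Theorem~\ref{thmsharp}(2).
\end{exmp}

\end{document}
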